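# A short proof that joint embedding is decidable for regular tree languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carter proved that it is decidable whether a regular language of labeled binary trees has the joint embedding property under topological containment. We give a short elementary proof. Deleting the states of an automaton one at a time splits its language into finitely many regular pieces, each with the joint embedding property. A nonempty language then has the property exactly when one piece is cofinal in it. The proof also gives an automaton for the bad pairs, and it replaces the tower-type bounds of the original argument by a doubly exponential running time.

## 1. Introduction

A subset $L$ of a partially ordered set has the *joint embedding property* (JEP), or is *directed*, if any two members of $L$ have a common upper bound in $L$. We consider finite rooted labeled binary trees, ordered by topological containment $\preceq$. For a set $S$ of trees, $\operatorname{Forb}(S)$ is the set of trees that contain no member of $S$.

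**Theorem** (Carter [3, Theorem 1.3]). *Given a tree automaton, it is decidable whether its language has JEP. In particular, given a finite set $S$ of trees, it is decidable whether $\operatorname{Forb}(S)$ has JEP.*

**Previous work.** Carter's proof takes the strongly connected components of a line graph built from the automaton and defines "tree walks" on them. It constructs universal trees for these walks by a three-parameter induction with many cases, and ends with two pumping arguments. Its bounds are towers of exponentials whose height grows with the automaton.

For ordered ranked trees, Goubault-Larrecq and Schmitz [6] had earlier shown that downward closures of regular languages are computable. They also gave an effective representation of the *ideals*, the nonempty directed downward-closed sets, by special regular expressions. A nonempty set is directed exactly when its downward closure is an ideal, so the ordered ranked analogue of the theorem can be deduced from their work. That route rests on their structure theory of tree ideals.

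For words, Atminas and Lozin [2] decided JEP in polynomial time for languages given by forbidden subwords. Ganardi, Sağlam and Zetzsche [5] placed the problem in $\mathsf{AC}^1$ for nondeterministic finite automata and proved it $\mathsf{PSPACE}$-complete for context-free grammars.

**What is new.** We decompose the language itself, rather than its downward closure, into directed regular sets (Lemma 1). This takes one identity and an induction on the number of states. It needs no analysis of strongly connected components, no universal trees, no classification of ideals and no well-quasi-ordering. The only imported result is the textbook decidability of inclusion between regular tree languages.

Section 3 contains the whole proof. Section 4 recovers Carter's stronger statement about bad pairs, and shows that the algorithm is doubly exponential even for nondeterministic automata.

**Credit for the ingredients.** Induction on the set of allowed states comes from the proof of Kleene's theorem; see [4, Chapter 2] for trees. Composing two loops to obtain a common upper bound is the idea behind amalgamation of derivation trees [1, 7], where it is combined with a well-quasi-order. Lemma 2 is known for ordered ranked trees [6], and we prove the version we need. The final criterion (3) is the usual primality argument for directed sets, used for words in [5].

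## 2. Definitions

Fix a finite set of labels. A *tree* is either a single vertex with label $a$, written $a$, or a root labeled $a$ with two child trees $X,Y$, written $a(X,Y)$. As in [3], children are unordered, so $a(X,Y)=a(Y,X)$. A *subtree* consists of a vertex and all its descendants.

We write $X\preceq Z$ if there is a label-preserving injection of the vertices of $X$ into those of $Z$ that takes edges to edge-disjoint descending paths. In recursive form, this partial order is given by:

* **(E1)** $a\preceq Z$ if and only if some vertex of $Z$ has label $a$.
* **(E2)** $a(X,Y)\preceq Z$ if and only if $Z$ has a subtree $a(X',Y')$ with $X\preceq X'$ and $Y\preceq Y'$.

For sets $A,B$ of trees, put
$$a(A,B)=\{a(X,Y):X\in A,\ Y\in B\},\qquad {\downarrow}A=\{X: X\preceq Z\text{ for some }Z\in A\}.$$

A *context* $C$ is a tree in which exactly one leaf has been replaced by an unlabeled hole. The bare hole is a context. We write $C[X]$ for the result of filling the hole with $X$. From (E1) and (E2),
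$$X\preceq C[X],\qquad\text{and}\qquad X\preceq Y\ \Longrightarrow\ C[X]\preceq C[Y].\tag{1}$$

An *automaton* has finitely many states, some of them final, and rules of the forms $a\to q$ and $a(p,r)\to q$. We call $q$ the *target* of the rule, and we identify $a(p,r)\to q$ with $a(r,p)\to q$. A *run* assigns states to the vertices of a tree so that every vertex obeys a rule. Runs on contexts are defined in the same way, with no condition at the hole.

Let $L_q$ be the set of trees that have a run with state $q$ at the root. The automaton's *language* is the union of the $L_q$ over final states $q$, and such languages are called *regular*. The deterministic automata of [3] are a special case.

Regular tree languages are effectively closed under Boolean operations, by the subset and product constructions. Their emptiness is decidable in polynomial time, so inclusion is decidable [4, Chapter 1]. These facts apply to unordered trees: listing each rule in both orders gives an ordinary automaton that accepts exactly the orderings of the trees in the language.

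## 3. The proof

**Lemma 1.** *From an automaton $M$ one can compute automata for finitely many directed sets whose union is the language of $M$.*

*Proof.* We use induction on the number of states. If there are none, the language is the empty union. Otherwise it suffices to decompose $L_q$ for a given state $q$.

Call a context a *loop* if $M$ has a run on it with state $q$ at both the hole and the root. The bare hole is a loop, and filling the hole of one loop with another gives a loop. For a set $D$ of trees, put
$$D^\circ=\{C[X]: C\text{ is a loop},\ X\in D\}.$$
For $p\ne q$, let $L'_p$ be the language of state $p$ after $q$ and all rules mentioning $q$ are deleted from $M$. Then
$$L_q=\bigcup_{a\to q}\{a\}^\circ\ \ \cup\bigcup_{\substack{a(p,r)\to q\\ p,r\ne q}}a(L'_p,L'_r)^\circ.\tag{2}$$
The inclusion $\supseteq$ is clear. For $\subseteq$, take a run with $q$ at the root, and cut the tree at a deepest vertex with state $q$. The surrounding context is a loop, and $q$ does not occur strictly below that vertex.

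By induction, each $L'_p$ is a computable finite union of directed regular sets. The operations $a(\cdot,\cdot)$ and $(\cdot)^\circ$ distribute over unions, and $\{a\}$ is directed and regular. So it remains to check that the two operations preserve directedness and effectively preserve regularity.

*Directedness.* If $A$ and $B$ are directed, so is $a(A,B)$, by (E2). Suppose $D$ is directed. Given loops $C,C'$ and trees $X,X'\in D$, choose $Z\in D$ with $X,X'\preceq Z$. By (1),
$$C[X]\preceq C[Z]\preceq C[C'[Z]]\qquad\text{and}\qquad C'[X']\preceq C'[Z]\preceq C[C'[Z]].$$
Since $C[C'[Z]]\in D^\circ$, the set $D^\circ$ is directed.

*Regularity.* For $a(A,B)$, take the disjoint union of automata for $A$ and $B$. Add a new state $f$, with a rule $a(p,r)\to f$ whenever $p$ is final for $A$ and $r$ is final for $B$. Make $f$ the only final state.

For $D^\circ$, take the disjoint union of $M$ and an automaton for $D$. Add a state $\bar p$ for each state $p$ of $M$; these states mark the path from the root to the hole. For each rule $a(p,r)\to s$ of $M$, add $a(\bar p,r)\to\bar s$ and $a(p,\bar r)\to\bar s$. For each rule of the automaton for $D$ whose target is final, add a copy with target $\bar q$. Make $\bar q$ the only final state. Cutting at the lowest barred vertex shows that an accepting run amounts to a run witnessing a loop $C$, together with an accepting run on a tree $X\in D$. ∎

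**Lemma 2.** *From an automaton for $A$ one can compute an automaton for ${\downarrow}A$, without adding states.*

*Proof.* Delete all states $q$ with $L_q=\varnothing$, and the rules mentioning them. Let $\rightsquigarrow$ be the reflexive transitive closure of the relation "$p$ occurs on the left of a rule with target $q$". Every state $s$ in a run with root state $q$ satisfies $s\rightsquigarrow q$. Conversely, if $s\rightsquigarrow q$, then every tree in $L_s$ is a subtree of a tree in $L_q$, because all the state languages are nonempty.

Keep the states and final states, and define new rules. Whenever $s\rightsquigarrow q$:

* an old rule $a\to s$ gives the new rule $a\to q$;
* an old rule $a(p,r)\to s$ gives the new rules $a\to q$ and $a(p,r)\to q$.

By (E1), $a\in{\downarrow}L_q$ if and only if $a\to q$ is a new rule. By (E2), $a(X,Y)\in{\downarrow}L_q$ if and only if there is a new rule $a(p,r)\to q$ with $X\in{\downarrow}L_p$ and $Y\in{\downarrow}L_r$. By induction on trees, the language of $q$ in the new automaton is ${\downarrow}L_q$. ∎

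**Proof of the Theorem.** Let $L$ be the given language. If $L$ is empty, it has JEP. Otherwise use Lemma 1 to write $L=A_1\cup\dots\cup A_k$ with each $A_i$ directed and regular. We claim that
$$L\text{ has JEP}\iff L\subseteq{\downarrow}A_i\text{ for some }i.\tag{3}$$

If $L\subseteq{\downarrow}A_i$, then any two trees of $L$ lie below two trees of $A_i$, and these have a common upper bound in $A_i\subseteq L$.

Conversely, suppose that for every $i$ there is a tree $X_i\in L\setminus{\downarrow}A_i$. If $L$ had JEP, repeated use of it would give $Z\in L$ above all of $X_1,\dots,X_k$. But $Z$ lies in some $A_i$, so $X_i\in{\downarrow}A_i$, a contradiction.

By Lemma 2, the right side of (3) can be checked by finitely many inclusion tests between regular languages. This proves the first assertion.

For the second, we construct an automaton for $\operatorname{Forb}(S)$. Let $U$ be the finite set of subtrees of members of $S$, and put $\tau(Z)=\{X\in U:X\preceq Z\}$. By (E1) and (E2), $\tau(a)=U\cap\{a\}$ and
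$$\tau(a(Y,Z))=U\cap\bigl(\{a\}\cup\tau(Y)\cup\tau(Z)\cup a(\tau(Y),\tau(Z))\bigr).$$
So an automaton whose states are the subsets of $U$ computes $\tau$. Declare the subsets disjoint from $S$ to be final. ∎

## 4. Consequences and variants

Nothing in this section is needed for the proof above.

### Bad pairs

Carter derives the theorem from a stronger statement [3, Lemmas 2.3 and 2.4], which also follows at once from our lemmas. Call a pair of trees *semibad* for $L$ if it has no common upper bound in $L$. Call it *bad* if, in addition, both trees belong to $L$. Encode the pair $X,Y$ as the tree $\#(X,Y)$, where $\#$ is a new label.

**Corollary 3.** *From an automaton for $L$ one can compute automata for its semibad pairs and for its bad pairs.*

*Proof.* The sets $A_i$ are directed and their union is $L$. Hence $X$ and $Y$ have a common upper bound in $L$ if and only if $X,Y\in{\downarrow}A_i$ for some $i$. If $\mathcal T$ is the set of all trees over the original labels, the semibad pairs therefore form the language
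$$\#(\mathcal T,\mathcal T)\setminus\bigcup_{i=1}^k\#({\downarrow}A_i,{\downarrow}A_i).$$
Intersecting with $\#(L,L)$ gives the bad pairs. ∎

### Running time

**Corollary 4.** *For a possibly nondeterministic automaton with $n$ states and total size $N\ge2$, JEP is decidable in time $N^{O(2^n)}$.*

*Proof.* There are at most $N$ rules. By (2), each $L_q$ is split into at most $k_n$ pieces, where $k_0=1$ and $k_n=Nk_{n-1}^2$. By the constructions in Lemma 1, each piece has an automaton with at most $s_n$ states, where $s_0=0$ and $s_n=2s_{n-1}+2n+1$. Solving these recurrences gives
$$k_n=N^{2^n-1},\qquad s_n=5\cdot2^n-2n-5.$$
Lemma 2 adds no states. Thus (3) requires at most $nk_n$ inclusion tests. By the subset construction, each takes time polynomial in $N\cdot2^{s_n}$. Building the automata also fits within the stated bound. ∎

### Other conventions

**Ordered trees.** If left and right children are distinguished, the proof is unchanged. One simply does not identify $a(X,Y)$ with $a(Y,X)$, or the corresponding rules.

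**Containment by contraction.** Carter also describes containment by deletions and edge contractions, where a contracted edge keeps the parent's label. Read literally, this allows more containments: for example, $a(c,d)$ can be obtained from $a(b(c,d),e)$. For that order, (E2) asks instead for a subtree $b(X',Y')$, with any label $b$, rooted at or below a vertex labeled $a$.

The proof covers this reading too. Property (1), Lemma 1 and criterion (3) hold as before. In Lemma 2, also add the rule $a(p,r)\to q$ whenever there are old rules $b(p,r)\to t$ and $a(u,v)\to s$ with $t\rightsquigarrow u$ and $s\rightsquigarrow q$. These rules account for the case where $b(X',Y')$ lies strictly below the vertex labeled $a$.

For $\operatorname{Forb}(S)$, let the automaton also record the set $\pi(Z)$ of unordered pairs of trees from $U$ that are contained in two disjoint subtrees of $Z$. This set is empty for a single vertex. For $Z=a(Z_1,Z_2)$, it consists of $\pi(Z_1)$, $\pi(Z_2)$ and the pairs from $\tau(Z_1)\times\tau(Z_2)$. In the formula for $\tau$, the last term then becomes the set of trees $a(X,Y)$ for which the pair $X,Y$ is in $\pi(Z)$.
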